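\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\ \mbox{GeV}}

\begin{document}

\title{\bf Flipped SU(5), four degenerate vacua and the see--saw scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We apply the multiple point principle to the flipped $SU(5)$ model of Das,
Froggatt, Laperashvili and Nielsen, treating the effective potential as a
function of both the Higgs doublet and the scalar responsible for the see--saw
scale $M_{SS}$. Without any new field, the model admits four degenerate vacua.
When one of them is placed at the GUT scale, they fix the top Yukawa coupling
and all three quartic couplings in terms of $M_{SS}$. Including kinetic mixing
and the two--loop criticality condition, and neglecting GUT threshold effects,
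we find a top--quark mass of $172.9\pm0.7$ GeV, almost independent of $M_{SS}$.
The Higgs mass is $124.7\pm0.7$ GeV for $M_{SS}=2\times10^{11}$ GeV, and its
measured value corresponds to $\log_{10}(M_{SS}/\mbox{GeV})=11.6\pm0.5$. Both
measured masses are thus compatible with exactly degenerate vacua. At the same
accuracy, the original scheme with two vacua gives a Higgs mass of
$128.2\pm0.7$ GeV.
\end{abstract}

\clearpage

The Multiple Point Principle (MPP) \cite{bn} asserts that coupling constants
take values at which several vacua have the same energy density. Applied to the
Standard Model (SM), it led Froggatt and Nielsen \cite{fn} to the top and Higgs
masses $M_t=173\pm5$ GeV and $M_H=135\pm9$ GeV. Das, Froggatt, Laperashvili and
Nielsen \cite{dfln} extended the argument to a flipped $SU(5)$ model with an
intermediate see--saw scale $M_{SS}$ and a second vacuum at the unification
scale $M_{GUT}$. For small neutrino Yukawa couplings their one--loop result was
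\be M_t=171\pm3\GeV,\qquad M_H=129\pm4\GeV, \label{old}\ee
with $M_{SS}$ undetermined.

The test is now much sharper. The measured masses are \cite{pdg}
\be M_H=125.20\pm0.11\GeV,\qquad M_t=172.57\pm0.29\GeV, \label{exp}\ee
while cross sections give the pole mass $M_t=172.4\pm0.7$ GeV. With this Higgs
mass, the precision calculations in the SM \cite{butt,bedn} require
$M_t\simeq171.0$ GeV for a degenerate vacuum. This is too low by about five or
two experimental standard deviations, depending on which top mass is used
\cite{hiller}. Agreement can be recovered by adding scalars with adjustable
couplings \cite{singlet}. In the gauged $B-L$ model, Kawana \cite{kawana}
required all quartic couplings and their $\beta$--functions to vanish at
$10^{17}$ GeV. With $M_H$ as input he found $M_t\simeq171.8$ GeV, but also a
vanishing $B-L$ gauge coupling, which a unified model does not allow.

Here we keep the model of Ref.~\cite{dfln} and apply the MPP at the see--saw
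scale as well. The potential of the two scalar fields then has four degenerate
minima. The two new minima make the portal coupling negligible at $M_{GUT}$,
which was an assumption in Ref.~\cite{dfln}. They also fix a threshold
correction at $M_{SS}$, which lowers $M_H$ by several GeV and leaves $M_t$
unchanged.

Several ingredients are known. A broken vacuum degenerate with the symmetric
one is the limiting case of the Linde--Weinberg bound \cite{lw}. It is one of
the single--field critical points classified by Kawai and Kawana \cite{kk}, who
noted the difficulty of combining such points with a degeneracy at high scales.
Related multi--scalar models are studied in Ref.~\cite{multi}. The singlet
threshold correction, and its use with a see--saw singlet below the SM
instability scale, come from Ref.~\cite{thr}. The generation of a negative
portal coupling by Abelian gauge loops was used by Iso and Orikasa \cite{io}.
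Hall and Harigaya \cite{hh} tie a symmetry breaking scale to the zero of the SM
quartic coupling by a different mechanism. To our knowledge, the
four--vacuum solution and its predictions are new.

The gauge group is flipped $SU(5)\times\tilde U(1)$ \cite{flip}. Following
Ref.~\cite{dfln}, we take the fields to be
\begin{itemize}
\item[1.] three generations of $\underline{10}+\underline{\bar5}+\underline1$,
which include the right--handed neutrinos;
\item[2.] an adjoint scalar, which leaves
$SU(3)_C\times SU(2)_L\times U(1)'\times\tilde U(1)$ unbroken below $M_{GUT}$;
\item[3.] a light doublet $H$ from a $\underline5$, with
$(Q',\tilde Q)=(\frac12\sqrt{3/5},\,-1/\sqrt{10})$;
\item[4.] a light SM singlet $S$, with
$(Q',\tilde Q)=(2\sqrt{3/5},\,1/\sqrt{10})$, which breaks
$U(1)'\times\tilde U(1)$ to $U(1)_Y$.
\end{itemize}
We define $M_{SS}$ as the mass of the resulting $Z'$ boson. With
$|H|^2=\phi^2/2$ and $|S|^2=s^2/2$, the general tree level potential is
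\be
V_0=\tfrac12m_\phi^2\phi^2+\tfrac12m_s^2s^2
+\tfrac14\left(\lambda\phi^4+\kappa\phi^2s^2+\lambda_Ss^4\right).
\ee
Our $\lambda$ is half that of Ref.~\cite{dfln}. As in that paper, the GUT mass
fields are left out of the effective potential and no GUT relation is imposed
on the Yukawa couplings. We keep only the top Yukawa coupling $h$. This assumes
Majorana couplings $Y_N\lesssim0.4$ and Dirac neutrino couplings of the size
given by the see--saw formula without cancellations. Their effects are
estimated at the end.

We write the renormalization group equations (RGEs) in terms of
\be
\tau=\frac1{16\pi^2}\ln\frac{M_{GUT}}\mu,\qquad
D=16\pi^2\frac d{d\ln\mu}=-\frac d{d\tau}.
\ee
The two Abelian fields mix kinetically \cite{mix}. For charge vectors
$q=(2Y,\frac12(B-L))$, their couplings enter only through the products
$q\cdot q'=q^TGq'$, where
\be
G=\begin{pmatrix}a&-c\\-c&b\end{pmatrix},\qquad
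\frac{dG^{-1}}{d\tau}=2\begin{pmatrix}82/3&16/3\\16/3&3\end{pmatrix}.
\label{G}
\ee
The last matrix is $\frac23\sum qq^T$ over Weyl fermions plus $\frac13\sum qq^T$
over complex scalars. The element $(G^{-1})_{11}=4/g_Y^2$ runs as in the SM,
for any $M_{SS}$. At $M_{GUT}$ the $U(1)'$ coupling equals $g_2=g_3\equiv g_5$
and there is no mixing with $\tilde U(1)$. The charges listed above then give
\be
a=\frac{3g_5^2}{20}+\frac{\tilde g^2}{10},\quad
b=\frac{12g_5^2}{5}+\frac{\tilde g^2}{10},\quad
c=\frac{3g_5^2}{5}-\frac{\tilde g^2}{10},\quad
\frac{25}{g_1^2}=\frac{24}{\tilde g^2}+\frac1{g_5^2}
\label{abc}
\ee
at that scale, with $g_1^2=\frac53g_Y^2$. We also define
\be
z=\tfrac14g_2^2+a,\qquad z_0=z-c^2/b=\tfrac14(g_2^2+g_Y^2).
\ee

The general formulae of Ref.~\cite{mv} give
\begin{align}
D\ln h&=\tfrac92h^2-8g_3^2-\tfrac94g_2^2
 -\left(\tfrac{17}3a-\tfrac53c+\tfrac16b\right),\label{rh}\\
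D\lambda&=24\lambda^2+\kappa^2+\lambda(12h^2-9g_2^2-12a)-P,\label{rl}\\
D\kappa&=12c^2-\gamma\kappa,\label{rk}\\
D\lambda_S&=6b^2-12b\lambda_S+20\lambda_S^2+2\kappa^2,\label{rs}
\end{align}
where
\begin{align}
\gamma&=\tfrac92g_2^2+6a+6b-6h^2-12\lambda-8\lambda_S-4\kappa,\\
P&=6h^4-6z^2-\tfrac34g_2^4-\frac{\beta_2(4a)+\Delta}{16\pi^2}.\label{P}
\end{align}
The last term is the two--loop $\beta$--function at $\lambda=\kappa=0$. Its SM
form is
\begin{align}
\beta_2(g_Y^2)={}&30h^6-h^4\left(32g_3^2+\tfrac83g_Y^2\right)
+h^2\left(-\tfrac94g_2^4+\tfrac{21}2g_2^2g_Y^2-\tfrac{19}4g_Y^4\right)
\nonumber\\
&+\tfrac{305}{16}g_2^6-\tfrac{289}{48}g_2^4g_Y^2
-\tfrac{559}{48}g_2^2g_Y^4-\tfrac{379}{48}g_Y^6 .\label{b2}
\end{align}

To find $\Delta$, let $q_H=(1,0)$, $q_L=(\frac13,\frac16)$ and
$q_R=(\frac43,\frac16)$ be the charges of the $Y=\frac12$ doublet, $t_L$ and
$t_R$. The two--loop function depends on $G$ through $a=q_H\cdot q_H$, through
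gauge bosons attached to a top loop, and through the Abelian vacuum
polarization. The last two contributions are
\begin{align}
&-24h^4\,q_L\cdot q_R
-144h^2\left(q_H\cdot q_L-\tfrac14g_2^2\right)(q_H\cdot q_R)\nonumber\\
&-z\Big[\tfrac{32}3\sum_{\rm Weyl}(q_H\cdot q)^2
+\tfrac{14}3\sum_{\rm real\ scalars}(q_H\cdot q)^2\Big].\label{str}
\end{align}
The coefficients can be checked against Eq.~(\ref{b2}). For hypercharge alone,
the expression (\ref{str}) and the terms
$-12h^2z^2-\frac{289}{12}g_2^4a-75g_2^2a^2-60a^3$ reproduce all of its $g_Y$
dependence. In our model the two sums are $40a^2-16ac+4c^2$ and $4a^2+2c^2$.
Collecting the terms which contain $b$ or $c$, we obtain
\be
\Delta=\tfrac13h^4(20c-2b)+h^2c\,(40a-4c-6g_2^2)
+zc\left(\tfrac{512}3a-52c\right).
\ee
Two--loop RGEs for Abelian extensions of this type are also discussed in
Refs.~\cite{kawana,cor}. We denote by $P_0$ the SM version of $P$, obtained by
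$4a\to g_Y^2$, $z\to z_0$ and $\Delta\to0$. The SM two--loop terms
\cite{butt,mv} are included in the running of $g_Y$, $g_2$, $g_3$ and $h$. We
omit the two--loop $Z'$ terms in these four couplings, whose relative effect is
of order $10^{-4}$.

We now turn to the vacua. Near each of them the relevant quartic couplings
will be of one--loop size. The leading potential therefore consists of $V_0$ and
the gauge and top loops \cite{cw,afs}:
\be
V=V_0+\frac{3}{64\pi^2}\sum_{W^+,W^-,+,-}m^4\left(\ln\frac{m^2}{\mu^2}-\frac56\right)
-\frac{12\,m_t^4}{64\pi^2}\left(\ln\frac{m_t^2}{\mu^2}-\frac32\right).
\label{V}
\ee
Here $m_t^2=h^2\phi^2/2$ and $m_W^2=g_2^2\phi^2/4$. The two neutral masses obey
\be
m_+^2+m_-^2=z\phi^2+bs^2,\qquad m_+^2m_-^2=bz_0\phi^2s^2. \label{mpm}
\ee
We require $V=0$ at four minima:
\begin{itemize}
\item[I.] our own vacuum, with $s=w$, $\phi=v\ll w$ and $M_{SS}^2=bw^2$;
\item[II.] the GUT scale vacuum of Ref.~\cite{dfln}, on the $\phi$ axis;
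\item[III.] the symmetric vacuum $\phi=s=0$;
\item[IV.] a vacuum with both $\phi$ and $s$ of order $w$.
\end{itemize}

Consider vacuum II first. On the $\phi$ axis the choice $\mu=m_t(\phi)$ gives
$V=\frac14\lambda_e\phi^4$ at large $\phi$, where $\lambda_e=\lambda+\omega$ and
\be
16\pi^2\omega=\frac92h^4+\frac38g_2^4\left(\ln\frac{g_2^2}{2h^2}-\frac56\right)
+3z^2\left(\ln\frac{2z}{h^2}-\frac56\right).\label{om}
\ee
A degenerate vacuum is a double zero of $\lambda_e$. We specify its position by
the scale $\Lambda$ at which the $\beta$--function vanishes for $\lambda=0$, and
adopt the hypothesis $\Lambda=M_{GUT}$ of Ref.~\cite{dfln}. The boundary
conditions at $M_{GUT}$ are then
\be
h^4=z^2+\frac{g_5^4}8+\frac{\kappa^2}6+\frac{\beta_2(4a)+\Delta}{96\pi^2},
\qquad \lambda=-\omega. \label{gut}
\ee
The slow running of $\omega$ moves the minimum of $\lambda_e$ to
$\tau\simeq-0.002$, which changes the second condition by less than $10^{-5}$.
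Equation~(\ref{gut}) predicts $h$ only if $\kappa$ is under control. A value
$\kappa=0.2$, for example, would raise $M_t$ by about 4 GeV.

Next consider vacua I and III. Put $\mu=M_{SS}$ and $u=s^2/w^2$. For
$z\phi^2\ll bs^2$, Eq.~(\ref{mpm}) gives $m_+^2\simeq bs^2+(c^2/b)\phi^2$ and
$m_-^2\simeq z_0\phi^2$. Hence
\begin{align}
V={}&\frac{m_s^2s^2}2+\frac{s^4}4\left[\lambda_S+\frac{k_S}2\left(\ln u-\frac56\right)\right]
\nonumber\\
&+\frac{m_\phi^2\phi^2}2+\frac{\phi^2s^2}4\left[\kappa+\frac{k_\kappa}2\left(\ln u-\frac13\right)\right]
+\frac{\lambda_e\phi^4}4,\label{Vexp}
\end{align}
where $k_S=6b^2/16\pi^2$ and $k_\kappa=12c^2/16\pi^2$. The logarithms of $\phi$
now come from the SM particles, so that
\be
\lambda_e=\lambda(\tau_{SS})+\int_{\tau_{SS}}^{\tau}P_0\,d\tau'+\omega(\tau).
\label{le}
\ee
Here $\tau$ corresponds to $\mu=m_t(\phi)$, and $z_0$ replaces $z$ in $\omega$.
The other $\phi^4$ terms in the expansion change $\lambda_e$ by a few times
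$10^{-5}$ and are dropped.

The conditions $V=\partial V/\partial s=0$ at $(\phi,s)=(0,w)$ give
\be m_s^2=\tfrac14k_Sw^2,\qquad \lambda_S(M_{SS})=-\tfrac1{12}k_S.\label{lS}\ee
The smallness of the weak scale, which we take as input, fixes $m_\phi^2$ so
that the $\phi^2$ term vanishes at $u=1$. With
\be f(u)=u\,(u\ln u-u+1)\ge0,\qquad \hat\kappa=\kappa(M_{SS})+\tfrac13k_\kappa,\ee
the potential becomes
\be
V=\frac{k_Sw^4}8f(u)
+\frac{w^2\phi^2}4\left[\hat\kappa(u-1)+\frac{k_\kappa}2\frac{f(u)}u\right]
+\frac{\lambda_e\phi^4}4.\label{V2}
\ee

The origin is a minimum only if $\hat\kappa\le k_\kappa/2$, that is
$\kappa(M_{SS})\le k_\kappa/6\simeq1.5\times10^{-4}$. Vacuum II is stable in the
$s$ direction only if $\kappa(M_{GUT})\ge0$, up to a term of order $k_\kappa$.
The two values are related by the solution of Eq.~(\ref{rk}),
\be
\kappa(M_{GUT})=\kappa(M_{SS})\,e^{-\Gamma(\tau_{SS})}
+12\int_0^{\tau_{SS}}c^2e^{-\Gamma(\tau)}d\tau,\qquad
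\Gamma(\tau)=\int_0^\tau\gamma\,d\tau'.\label{ksol}
\ee
We shall find $\gamma>0$ and $c\le0.13$. For $\tau_{SS}\le0.1$ it follows that
\be 0\lesssim\kappa(M_{GUT})\lesssim0.02. \label{kb}\ee
Vacuum III thus makes the $\kappa^2$ term in Eq.~(\ref{gut}) negligible.

The portal coupling nevertheless matters at $M_{SS}$, because the singlet is
light. Its mass is $M_s^2=k_Sw^2/2$, and integrating it out of Eq.~(\ref{V2})
gives the SM quartic coupling
\be
\lambda_{SM}(M_{SS})=\lambda(M_{SS})-\delta,\qquad \delta=\hat\kappa^2/k_S.
\label{thr}
\ee
The loop factor in the denominator makes $\delta$ comparable with
$\lambda(M_{SS})$.

Vacuum IV determines $\delta$. Take $\hat\kappa<0$ and define
\be \rho=\frac{2|\hat\kappa|\phi^2}{k_Sw^2}=2\sqrt{\frac\delta{k_S}}\,\frac{\phi^2}{w^2}.\ee
The $k_\kappa$ term in Eq.~(\ref{V2}) is non--negative. It multiplies $f$ by
$1+2c^2\phi^2/b^2s^2$, which is less than 1.02 at the solutions below, and we
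drop it. Then
\be
V=\frac{k_Sw^4}8\left[f(u)-\rho(u-1)+\frac{\lambda_e}{2\delta}\rho^2\right].
\label{V3}
\ee
For $u\le1$ all three terms are non--negative. For $u\ge1$ we have
$f''=1+2\ln u>0$, so at fixed $\phi$ there is a unique minimum, located at
\be \rho=f'(u)=2u\ln u-u+1.\label{rho}\ee
Along this valley
\be
V=\frac{\phi^4}4\left[\lambda_e-\delta\,W(\rho)\right],\qquad
W=\frac{2\,[\rho(u-1)-f(u)]}{\rho^2}=1-\frac23\rho+\dots\label{val}
\ee
At small $\phi$ the bracket is the SM effective coupling, which falls as $\phi$
grows. At larger $\phi$ the valley moves to larger $s$, where the $Z'$ loop
stiffens the singlet potential. Then $W\simeq1/(2\ln u)$ tends to zero and the
bracket rises towards $\lambda_e$. A new minimum forms in between. For a
tree level singlet potential $W$ would equal 1, and a negative portal coupling
would not stabilize the vacuum in this way \cite{thr}.

The new minimum is degenerate with ours when the bracket has a double zero.
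Equations~(\ref{rho}) and (\ref{val}) give $\rho\,dW/d\rho=2(u-1)/\rho-2W$, so
the conditions are
\be
\frac\sigma{\lambda_e}=4-\frac{4(u-1)}{\rho W},\qquad
\delta=\frac{\lambda_e}W,\qquad
\sigma\equiv-\frac{d\lambda_e}{d\ln\phi}\simeq\frac{P_0+d\omega/d\tau}{16\pi^2}.
\label{IV}
\ee
They are imposed at the scale $\mu=m_t(\phi)$ of vacuum IV, namely
\be
\tau_{IV}=\tau_{SS}+\frac1{32\pi^2}
\ln\left(\frac{4\,b(\tau_{SS})}{h^2(\tau_{IV})\,\rho}\sqrt{\frac\delta{k_S}}\right).
\label{tIV}
\ee
For a given $M_{SS}$, Eqs.~(\ref{gut}), (\ref{lS}), (\ref{IV}) and (\ref{tIV})
fix $h$, $\lambda$, $\lambda_S$ and $\kappa$.

To convert these couplings to pole masses we use the SM extrapolation of
Buttazzo et al.\ \cite{butt}, based on two--loop matching and three--loop RGEs.
At $M_{Pl}=1.22\times10^{19}$ GeV it gives
\begin{align}
g_1&=0.6154,\qquad g_2=0.5055,\qquad g_3=0.4873+0.0002\,\Delta_\alpha,\nonumber\\
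h_{SM}&=0.3825+0.0051\,\Delta_t-0.0021\,\Delta_\alpha,\label{pl}\\
\lambda_{SM}&=-0.0143-0.0066\,\Delta_t+0.0018\,\Delta_\alpha+0.0029\,\Delta_H,
\nonumber
\end{align}
where $\Delta_t=M_t/\mbox{GeV}-173.34$, $\Delta_H=M_H/\mbox{GeV}-125.15$ and
$\Delta_\alpha=(\alpha_3(M_Z)-0.1184)/0.0007$. The pure SM trajectory above
$M_{SS}$ serves only to label the low energy parameters. We take \cite{pdg}
\be \alpha_3(M_Z)=0.1180\pm0.0009. \ee
The remaining integrals have smooth integrands, and we evaluate them by hand
with Simpson's rules and polynomial interpolation.

Between $M_{Pl}$ and $M_{GUT}$ the mean two--loop slopes $dg_i^{-2}/d\tau$ are
$8.252$, $-6.274$ and $-14.068$ for $i=1,2,3$. The couplings $g_2$ and $g_3$
meet after an interval $0.03845$ in $\tau$, so that
\be
M_{GUT}=2.8\times10^{16}\GeV,\quad g_5^2=0.2723,\quad g_1^2=0.3381,\quad
\tilde g^2=0.3415.
\ee
Equation~(\ref{abc}) gives $a=0.0750$, $b=0.6877$, $c=0.1292$ and $z=0.14308$.
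The two--loop terms are $\beta_2(4a)=-0.331$ and $\Delta=0.143$. From
Eq.~(\ref{gut}),
\be h^4(M_{GUT})=0.02974-0.00020,\qquad h(M_{GUT})=0.4146. \ee
Table~1 shows the evolution from these boundary values.

\begin{table}[t]
\centering\small
\begin{tabular}{c|cccccc}
$\tau$&0&0.025&0.050&0.075&0.100&0.125\\ \hline
$\log_{10}(\mu/\mbox{GeV})$&16.45&14.73&13.02&11.31&9.59&7.88\\
$g_3^2$&0.2723&0.3012&0.3369&0.3824&0.4420&0.5239\\
$g_2^2$&0.2723&0.2845&0.2977&0.3123&0.3283&0.3460\\
$g_Y^2$&0.2029&0.1896&0.1780&0.1677&0.1586&0.1504\\
$b$&0.6877&0.6443&0.6060&0.5720&0.5416&\\
$c$&0.1292&0.1214&0.1144&0.1082&0.1026&\\
$h^2$&0.1719&0.1942&0.2213&0.2548&0.2977&0.3547\\
$P$&0&0.0465&0.1094&0.1986&0.332&\\
$P_0$&0.0369&0.0811&0.1421&0.2297&0.362&0.574\\
$10^3\lambda$&$-0.53$&0.02&1.94&5.77&12.30&\\
$10^3\omega$&0.53&0.68&0.93&1.30&1.87&2.80
\end{tabular}
\caption{Running couplings for the boundary conditions (\ref{gut}). In $\omega$
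we use $z$ for the first two columns and $z_0$ for the others.}
\end{table}

We first obtain the top mass. The Abelian term in Eq.~(\ref{rh}) equals
$\frac{17}{12}g_Y^2+0.054\,b$, since $c/b\simeq0.19$ throughout. The SM
trajectory which matches $h$ at $M_{SS}$ is therefore $h_{SM}=h(1+\eta)$, where
\be d\eta/d\tau=-0.054\,b-9h^2\eta,\qquad \eta(\tau_{SS})=0.\ee
Between $M_{GUT}$ and $M_{Pl}$ the mean value of $-D\ln h_{SM}$ is 2.244, which
gives $h_{SM}(M_{GUT})=1.0901\,h_{SM}(M_{Pl})$. For $\tau_{SS}=0.075$ we find
$\eta(0)=0.0027$ and $h_{SM}(M_{Pl})=0.3813$, so Eq.~(\ref{pl}) gives
$M_t=172.9$ GeV. Linearizing with
$\partial\ln h_{SM}(M_{GUT})/\partial\Delta_t=0.0127$, we have
\be
\frac{M_t}{\mbox{GeV}}=172.67+79\,\eta(0)+110\,\kappa^2(M_{GUT})
+1.15\ln\frac\Lambda{M_{GUT}}.\label{Mt}
\ee
By Eq.~(\ref{kb}) the portal term is below 0.05 GeV. The last term shows the
effect of moving vacuum II. It follows because $D\ln h=-2.37$ at $M_{GUT}$,
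whereas the value of $h$ required by Eq.~(\ref{gut}) has the logarithmic
derivative $-0.07$.

For the Higgs mass we solve Eqs.~(\ref{IV}) and (\ref{tIV}) by iteration. The
solutions are listed in Table~2 and can be verified by substitution. Starting
from Eq.~(\ref{thr}), we then continue the SM trajectory upwards with
\be
\frac{d\lambda_{SM}}{d\tau}=P_0+24h^4\eta
+\lambda_{SM}\left(9g_2^2+3g_Y^2-12h^2-24\lambda_{SM}\right).
\ee
For $\tau_{SS}=0.075$ the three terms change $10^3\lambda_{SM}$ by $-8.78$,
$-0.09$ and $+0.81$ between $M_{SS}$ and $M_{GUT}$. Between $M_{GUT}$ and
$M_{Pl}$ the first two contribute $-0.52$ and the third $+0.75$. The last line
of Eq.~(\ref{pl}) then gives $M_H$.

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc}
$\tau_{SS}$&0.050&0.075&0.100\\ \hline
$\tau_{IV}$&0.0587&0.0863&0.1126\\
$10^3\lambda_e$&4.33&10.15&19.7\\
$10^3\sigma$&1.16&1.92&3.12\\
$u$&1.318&1.193&1.152\\
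$\rho$&0.410&0.228&0.174\\
$W$&0.831&0.888&0.909\\
$10^3\delta$&5.21&11.43&21.7\\
$10^3\hat\kappa$&$-8.5$&$-11.9$&$-15.5$\\ \hline
$10^3\kappa(M_{GUT})$&0.8&1.8&2.4\\
$\lambda_S(M_{GUT})$&0.11&0.14&0.17\\
$10^3\eta(0)$&1.8&2.7&3.6\\ \hline
$10^3\lambda_{SM}(M_{SS})$&$-3.27$&$-5.66$&$-9.4$\\
$10^3\lambda_{SM}(M_{GUT})$&$-7.2$&$-13.7$&$-23.5$\\
$10^3\lambda_{SM}(M_{Pl})$&$-7.4$&$-13.5$&$-22.6$
\end{tabular}
\caption{Vacuum IV (top), the resulting GUT scale quantities (middle) and the
matching SM trajectory (bottom), for three see--saw scales.}
\end{table}

It remains to check that vacuum II is stable in the $s$ direction and that
there is no deeper minimum. We give the details for $\tau_{SS}=0.075$, the case
closest to experiment. Equation~(\ref{rs}) gives $\lambda_S=0.047$, $0.095$ and
$0.14$ at $\tau=0.05$, $0.025$ and $0$, and $\gamma$ stays between 3.6 and 3.7.
Equation~(\ref{ksol}) becomes
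\be \kappa(M_{GUT})=-0.0093+0.0111=0.0018. \ee
This has the required sign, although no parameter was left to adjust. We
estimate that two--loop terms can change it by about $0.001$, but the
predictions do not depend on the sign. If $\kappa(M_{GUT})$ were $-0.001$,
vacuum II would move to $s^2/\phi^2=|\kappa|/2\lambda_S\simeq0.004$. This would
add $12c^2s^2/\phi^2$ to $6h^4$ in Eq.~(\ref{gut}) and raise $M_t$ by 0.1 GeV.

Near the see--saw scale a deeper minimum could lie only in the valley
(\ref{val}). For $1<u\le2$ the elementary function
\be
-\frac{d^2W}{d(\ln\rho)^2}=\frac{6(u-1)}\rho-4W-\frac2{1+2\ln u}
\ee
is positive, and $\lambda_e$ is convex in $\ln\phi$ by Table~1. So
$\lambda_e-\delta W$ is convex there, and its double zero is its minimum. Further
along the valley we find
\be
\begin{array}{c|ccccc}
u&2&3&5&20&100\\ \hline
10^3\lambda_e&8.3&7.5&6.8&5.2&3.9\\
10^3\delta W&7.3&5.7&4.4&2.5&1.5
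\end{array}
\ee
Both functions decrease, and each value of $\delta W$ lies below the next value
of $\lambda_e$. Hence $V>0$ on the whole interval. Towards its end the expansion
parameter $z\phi^2/bs^2$ approaches unity. The one--loop terms omitted from
Eq.~(\ref{Vexp}) then amount to a few times $10^{-4}$ in the bracket, well below
the margin. At still larger fields the mass terms are positive, and the quartic
form with running couplings is positive if $\kappa>0$ or
$\kappa^2<4\lambda_e\lambda_S$. The ratio $\kappa^2/4\lambda_e\lambda_S$ is about
0.2, 0.1 and 0.03 at $\tau=0.06$, $0.05$ and $0.025$, and $\kappa$ is positive
for $\tau<0.009$. At this order, therefore, the four vacua are the global minima
for fields up to the GUT scale.

Our results for the three see--saw scales are
\begin{align}
M_{SS}&=1\times10^{13}\GeV:& M_t&=172.8\GeV,& M_H&=126.7\GeV,\\
M_{SS}&=2\times10^{11}\GeV:& M_t&=172.9\GeV,& M_H&=124.7\GeV,\label{mid}\\
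M_{SS}&=4\times10^{9}\GeV:& M_t&=173.0\GeV,& M_H&=121.8\GeV,
\end{align}
with an uncertainty of $\pm0.7$ GeV on each mass. Interpolating to the measured
Higgs mass, we obtain
\be
M_t=172.9\pm0.7\GeV,\qquad \log_{10}\frac{M_{SS}}{\mbox{GeV}}=11.6\pm0.5,\qquad
\frac{M_s}{M_{SS}}=\frac{\sqrt{3b}}{4\pi}\simeq0.10. \label{main}
\ee
The top mass is determined by the gauge couplings, essentially without reference
to $M_H$, and it agrees with both measurements quoted above.

If the threshold $\delta$ is ignored, as in Ref.~\cite{dfln}, the case
(\ref{mid}) gives $\lambda_{SM}(M_{Pl})=-0.0034$ and $M_H=128.2\pm0.7$ GeV. This
is consistent with Eq.~(\ref{old}), but it is four standard deviations above the
measured value. If vacua I--III are degenerate and vacuum IV is only required
not to be deeper, $\delta$ can be smaller than in Table~2. The prediction for
$M_t$ is then unchanged, the Higgs masses above become lower bounds, and
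$M_{SS}$ in Eq.~(\ref{main}) becomes an upper bound.

The errors are dominated by $\alpha_3(M_Z)$. Through Eq.~(\ref{pl}) and the shift
of $M_{GUT}$, an increase of 0.0009 raises each mass by 0.6 GeV. For $M_t$ we add
in quadrature 0.3 GeV for the definition of the pole mass \cite{butt} and 0.2 GeV
for higher order matching \cite{bedn}. For $M_H$ we allow 0.4 GeV for matching,
the linear form of Eq.~(\ref{pl}) and the small terms dropped above. Two--loop
corrections to $k_S$ may reach 10\%, but they have little effect on the masses.
The reason is that Eq.~(\ref{IV}) fixes $\delta$ directly, and $k_S$ enters only
through the logarithm in Eq.~(\ref{tIV}).

As a test of the method, we apply it to the pure SM with $M_t=173.21$ GeV and
$\alpha_3(M_Z)=0.1185$. The conditions $\lambda_{SM}=P_0=0$ then give $M_H=129.7$
GeV and $\log_{10}(\mu/\mbox{GeV})=18.52$. At the same order of QCD matching, the
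full calculation of Ref.~\cite{bedn} gives 129.72 GeV and 18.60. The difference
in scale is equivalent to 0.2 GeV in $M_t$.

The neglect of the neutrino couplings is consistent with Eq.~(\ref{main}). The
Majorana couplings replace $6b^2$ in $k_S$ by
$6b^2-\mbox{Tr}(Y_N^\dagger Y_N)^2$, a change of at most 4\% for $Y_N\le0.4$. The
heavy neutrino masses are then $M_N\lesssim2\times10^{11}$ GeV. For
$m_\nu\simeq0.05$ eV, the see--saw relation $y_\nu^2=2m_\nu M_N/v^2$ gives
$y_\nu\lesssim0.02$. The ratio $p=y_\nu/h$, which was varied between 0 and 1 in
Ref.~\cite{dfln}, is thus at most about 0.05.

Two limitations should be kept in mind. First, the MPP relates $M_H$ to $M_{SS}$
and does not fix either of them separately. Second, the quoted errors assume
$\Lambda=M_{GUT}$ and exclude the GUT mass fields, whose spectrum the model does
not specify. These fields can shift the unification scale and distort the
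potential near vacuum II. By Eq.~(\ref{Mt}), a factor of two in $\Lambda/M_{GUT}$
changes $M_t$ by 0.8 GeV, and this changes the inferred $M_{SS}$ by about an
order of magnitude. A calculation with a complete $SU(5)$ scalar sector is the
natural next step. Under the same assumptions about the GUT scale as in
Ref.~\cite{dfln}, the four degenerate vacua give the observed top mass with a
four times smaller uncertainty, and the observed Higgs mass for a see--saw scale
near $4\times10^{11}$ GeV.

\end{document}
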